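\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\L{{\mathcal L}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\K{{\mathcal K}}
\def\Hull{{\mathcal H}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[A short proof of the second Bogolyubov theorem]
{A short proof of the second Bogolyubov theorem and global averaging
principle for monotone SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the second Bogolyubov theorem and the global
averaging principle of Cheng and Liu for stochastic partial differential
equations with monotone coefficients. We first show that the unique
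$L^2$-bounded solution depends continuously on the coefficients, even when
these converge only after integration in time. From this one fact we then
read off the recurrence of the solution, its convergence to the stationary
solution of the averaged equation, and the existence and convergence of
uniform attractors in the space of probability measures. The proof needs no
tightness argument, no time grid and no averaging theorem on finite
intervals. It also removes the compact embedding hypothesis and gives
mean-square convergence uniformly on the real axis. Reaction diffusion and
porous media equations serve as examples.
\end{abstract}

\maketitle

\section{Introduction}

The method of averaging replaces a system whose coefficients oscillate
rapidly in time by an autonomous one. In the simplest case one compares
\[
\dot X=F(t/\eps,X)\qquad\text{with}\qquad \dot X=\bar F(X)
\]
in $\R^n$, where $\bar F$ is the time mean of $F$. The comparison can be
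made for Cauchy problems on a finite interval (the {\em first Bogolyubov
theorem}), for solutions bounded on the whole axis (the {\em second
Bogolyubov theorem}), or for attractors (the {\em global averaging
principle}). The deterministic theory goes back to Krylov, Bogolyubov and
Mitropolsky \cite{BM}, and the stochastic theory to Khasminskii \cite{Kh}.
For semilinear stochastic equations with Lipschitz nonlinearities, results
on the whole axis were obtained in \cite{KMR,ChL}.

Cheng and Liu \cite{CL} studied the stochastic partial differential equation
(SPDE)
\begin{equation}\label{orig}
\d X(t)=\big(A(X(t))+F(t/\eps,X(t))\big)\d t+G(t/\eps,X(t))\d W(t)
\end{equation}
on a Hilbert space $H$, where $A$ is strongly monotone and $F,G$ are
Lipschitz in the state variable, together with the averaged equation
\begin{equation}\label{aver}
\d X(t)=\big(A(X(t))+\bar F(X(t))\big)\d t+\bar G(X(t))\d W(t).
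\end{equation}
Their second Bogolyubov theorem \cite[Theorem 4.7]{CL} says that
\eqref{orig} has a unique $L^2$-bounded solution $X_\eps$, that $X_\eps$
inherits the recurrence of $(F,G)$ in distribution, and that its law on
$C(\R,H)$ converges to the law of the stationary solution $\bar X$ of
\eqref{aver}. Their global averaging principle \cite[Theorem 5.14]{CL} gives
the convergence of uniform attractors in the space of probability measures.

The proof in \cite{CL} begins with a first Bogolyubov theorem, obtained by
time discretization. The passage to the whole axis uses estimates in a space
compactly embedded in $H$, tightness, moments of order greater than two,
Skorohod's representation and a diagonal argument. Recurrence requires a
separate compactness argument, and the attractors come from a skew product
semiflow. The three averaging principles were later established for complex
Ginzburg--Landau equations \cite{CLR} and for McKean--Vlasov reaction
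diffusion equations on a torus \cite{CCL}. For the latter equations, Chen,
Cheng and Liu obtain mean-square convergence uniformly on $\R$ under a
strict contraction condition. Their argument also goes through a
finite-interval theorem, which rests on the heat semigroup and on fourth
moments in $H^1$. These tools are not available for a general monotone $A$.

In this paper we derive both theorems of \cite{CL} from a single statement
(Theorem \ref{cont}): {\em the $L^2$-bounded solution is a continuous
function of $(F,G)$ with respect to integral convergence of the
coefficients}. Applied to time translates, this gives recurrence. Applied to
time rescalings, it gives averaging. It also exhibits the uniform attractor
as a continuous image of the hull of $(F,G)$.

To prove the continuity we apply It\^o's formula directly to the difference
of two bounded solutions. The error terms have the form
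$\int E\,R(t,Z(t))\d t$, where $Z$ is the pair of solutions and $R$ is built
from the difference of the coefficients. Replacing $R(t,\cdot)$ by
$R(t+h,\cdot)$ changes such an integral by $O(\sqrt h)$. After averaging
over $h$, the coefficients are integrated in time at a frozen state, and
dominated convergence applies. Conditions (H5) and (H6) of \cite{CL}, which
concern continuity in time and the compactly embedded space, are never used.
Moreover, the conclusion improves to
\[
\lim_{\eps\to0}\,\sup_{s\in\R}\,E\sup_{s\le t\le s+T}
\|X_\eps(t)-\bar X(t)\|^2=0\qquad\text{for all }T>0 .
\]

Several ingredients have a history. The view of averaging as continuous
dependence under integral convergence is due to Gikhman \cite{Gi} and to
Krasnosel'skii and Krein \cite{KK}. Maslowski, Seidler and Vrko\v c
\cite{MSV,Vr} developed it for stochastic evolution equations in the
semigroup framework, and \cite{MSV} uses asymptotic stability to reach
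unbounded intervals. The pullback construction of bounded solutions is
classical; see \cite{DT,CL0}. Integrated bounds on time increments, obtained
from It\^o's formula, appear in \cite{LRSX} and \cite[Lemma 4.4]{CL}. The
average over $h$ is Steklov's, and the description of uniform attractors by
bounded entire trajectories follows Chepyzhov and Vishik \cite{CV}. None of
these results is invoked below. Apart from standard inequalities, we rely
only on the well-posedness of the Cauchy problem and on It\^o's formula,
both of which are also taken as known in \cite{CL}.

Section 2 fixes the notation. Section 3 contains all the estimates: there we
construct the bounded solution and prove the continuity theorem. The second
Bogolyubov theorem is deduced in Section 4 and the global averaging
principle in Section 5. Two examples are given in Section 6.

\section{Preliminaries}

Let $H$ and $U$ be separable Hilbert spaces, and let $L_2(U,H)$ be the space
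of Hilbert--Schmidt operators. We write $\|\cdot\|$ for the norms of both $H$
and $L_2(U,H)$.

\subsection{Shifts and hulls}

For a pair $\F=(F,G)$ of continuous maps $F:\R\times H\to H$ and
$G:\R\times H\to L_2(U,H)$, put
\[
\F^\tau(t,x):=\F(t+\tau,x),\qquad \F_\eps(t,x):=\F(t/\eps,x),
\]
so that $(\F_\eps)^\tau=(\F^{\tau/\eps})_\eps$. We give the set of pairs the
metrizable topology of uniform convergence on bounded subsets of
$\R\times H$. Both operations are then homeomorphisms. The {\em hull}
$\Hull(\F)$ is the closure of $\{\F^\tau:\tau\in\R\}$; it is translation
invariant. Following Shcherbakov \cite{Sh}, we let $\mathfrak M_\F$ be the
set of real sequences $\{t_n\}$ for which $\F^{t_n}$ converges.

\subsection{Convergence in distribution}

For a Polish space $(\mathcal X,d)$, weak convergence in the space
$Pr(\mathcal X)$ of Borel probability measures is metrized by
\[
d_{BL}(\mu,\nu):=\sup\Big\{\Big|\int\varphi\,\d\mu-\int\varphi\,\d\nu\Big|:
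\|\varphi\|_\infty+{\rm Lip}(\varphi)\le1\Big\}.
\]
With $\L(\xi)$ denoting the law of $\xi$, it is immediate that
\begin{equation}\label{bl}
d_{BL}(\L(\xi),\L(\xi'))\le E\,d(\xi,\xi').
\end{equation}
On $C(\R,H)$ we use the metric $\sum_{k\ge1}2^{-k}d_k/(1+d_k)$, where $d_k$
is the uniform distance on $[-k,k]$.

\begin{remark}\label{law}
Suppose that continuous processes satisfy
$E\sup_{[a,b]}\|X_n-X\|^2\to0$ for all $a<b$. By \eqref{bl},
$\L(X_n)\to\L(X)$ in $Pr(C(\R,H))$, and $\L(X_n(t))\to\L(X(t))$ in $Pr(H)$
uniformly on compact intervals.
\end{remark}

\subsection{Variational approach}

Let $V_1,V_2$ be reflexive Banach spaces, and let $V:=V_1\cap V_2$ have the
norm $\|\cdot\|_{V_1}+\|\cdot\|_{V_2}$. All three spaces are assumed to be
continuously and densely embedded in $H$. The symbol
$\langle\cdot,\cdot\rangle$ stands for the inner product of $H$ and for the
dual pairings that extend it. Fix $\alpha_1,\alpha_2>1$ and set
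\[
N(u):=1+\|u\|^2+\|u\|_{V_1}^{\alpha_1}+\|u\|_{V_2}^{\alpha_2}\quad(u\in V),
\qquad N(u):=\infty\quad(u\in H\setminus V).
\]

Let $W$ be a two-sided cylindrical Wiener process on $U$, relative to a
stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\in\R},\P)$ that
satisfies the usual conditions. We use It\^o's formula in the following form
\cite{KR,GS}. Let $Y$ be a continuous adapted $H$-valued process with
$E\int_s^TN(Y)\d t<\infty$ and $\d Y=(a_1+a_2+f)\d t+B\,\d W$ on $[s,T]$.
Here $a_i,f,B$ are progressively measurable, with values in $V_i^*$, $H$ and
$L_2(U,H)$, and their norms are integrable on $[s,T]\times\Omega$ to the
powers $\alpha_i/(\alpha_i-1)$, $2$ and $2$, respectively. Then
\begin{equation}\label{ito}
\d\|Y\|^2=\big(2\langle a_1+a_2+f,Y\rangle+\|B\|^2\big)\d t
+2\langle Y,B\,\d W\rangle .
\end{equation}
In all our applications $E\sup_{[s,T]}\|Y\|^2<\infty$, so the stochastic
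integral has mean zero by the Burkholder--Davis--Gundy inequality.

\section{Compatible solutions}

Let $A=A_1+A_2$, with measurable $A_i:V_i\to V_i^*$. We consider
\begin{equation}\label{eq}
\d X(t)=\big(A(X(t))+F(t,X(t))\big)\d t+G(t,X(t))\d W(t),
\end{equation}
keeping $A$ fixed and letting $\F=(F,G)$ vary. Fix constants
$\lambda,\lambda',L_F,L_G\ge0$, $r>2$, $c_1,\lambda_F\in\R$ and
$c_2,c_3,M_0>0$. We assume the following for all $u,v,w\in V$.
\begin{enumerate}
\item[\textbf{(H1)}] (Hemicontinuity) The functions
$\theta\mapsto\langle A_i(u+\theta v),w\rangle$, $i=1,2$, are continuous.
\item[\textbf{(H2)}] (Strong monotonicity)
$\langle A(u)-A(v),u-v\rangle\le-\lambda\|u-v\|^2-\lambda'\|u-v\|^r$.
\item[\textbf{(H3)}] (Coercivity)
$\langle A(u),u\rangle\le c_1\|u\|^2
-c_2\big(\|u\|_{V_1}^{\alpha_1}+\|u\|_{V_2}^{\alpha_2}\big)+M_0$.
\item[\textbf{(H4)}] (Boundedness)
$\|A_i(u)\|_{V_i^*}\le c_3\|u\|_{V_i}^{\alpha_i-1}+M_0$, $i=1,2$.
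\item[\textbf{(D)}] (Dissipativity)
$\gamma:=2\lambda-2\lambda_F-L_G^2\ge0$, and $\gamma>0$ or $\lambda'>0$.
\end{enumerate}
Let $\K$ be the class of continuous pairs $\F=(F,G)$ such that, for all
$t\in\R$ and $x,y\in H$,
\begin{equation}\label{K}
\begin{gathered}
\langle F(t,x)-F(t,y),x-y\rangle\le\lambda_F\|x-y\|^2,\qquad
\|F(t,0)\|,\ \|G(t,0)\|\le M_0,\\
\|F(t,x)-F(t,y)\|\le L_F\|x-y\|,\qquad \|G(t,x)-G(t,y)\|\le L_G\|x-y\|.
\end{gathered}
\end{equation}
This class is closed, and it is invariant under translation and rescaling of
time. Conditions (H1)--(H4) and \eqref{K} correspond to (H1), (H2$'$), (H3)
and (H4) of \cite[Section 4]{CL}, and (D) is the dissipativity assumed in
the two theorems there.

{\em Conditions {\rm(H1)--(H4)} and {\rm(D)} are in force throughout
Sections 3--5.} The positive constants $c,C$ may change from line to line
but never depend on the choice of $\F\in\K$.

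\begin{definition}
A {\em solution} of \eqref{eq} on an interval is a continuous adapted
$H$-valued process $X$ such that, on each compact subinterval,
$E\int N(X)\d t<\infty$ and the integrated form of \eqref{eq} holds in $V^*$
almost surely. A solution on $\R$ is {\em $L^2$-bounded} if
$\sup_tE\|X(t)\|^2<\infty$.
\end{definition}

We recall the classical well-posedness theorem. For $\F\in\K$, $s\in\R$ and
$\zeta\in L^2(\Omega,\mathcal F_s,\P;H)$, there is a unique solution
$Y_\F(\cdot,s,\zeta)$ on $[s,\infty)$ with initial value $\zeta$, and
\begin{equation}\label{sup}
E\sup_{s\le t\le T}\|Y_\F(t,s,\zeta)\|^2<\infty\qquad(T>s).
\end{equation}
See \cite{KR,PR}, and \cite{Pa,Zh,Ne} for sums of operators on several
spaces; $F$ counts as a further operator, with space $H$ and exponent $2$.
The solution is strong in the sense of Yamada and Watanabe (cf.\
\cite{RSZ}): for deterministic $\zeta$ it is a measurable function of the
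increments of $W$, and this function does not depend on the stochastic
basis. Initial values will always be square integrable.

An elementary inequality lets us treat the two cases of (D) together. For
$\eta>0$ put $\kappa_\eta:=\gamma/2+\lambda'(\eta/2)^{(r-2)/2}>0$. Then
\begin{equation}\label{lin}
\gamma z^2+2\lambda'z^r\ge\kappa_\eta(2z^2-\eta)\qquad(z\ge0).
\end{equation}
Indeed, the left side is at least $2\kappa_\eta z^2$ if $2z^2\ge\eta$, and
the right side is negative otherwise.

We need one estimate for a single solution and one for a pair of solutions.

\begin{lemma}\label{one}
Let $X$ solve \eqref{eq} on $[s,\infty)$ with $\F\in\K$, and let $v$ be
$\mathcal F_s$-measurable with $EN(v)<\infty$. Then
\[
\frac{\d}{\d t}E\|X(t)-v\|^2\le C\,EN(v)-c\,EN(X(t))
\qquad\text{for a.e. }t\ge s.
\]
\end{lemma}

\begin{proof}
For $u\in V$ let $Q:=2\langle A(u)+F(t,u),u\rangle+\|G(t,u)\|^2$. Compare
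$u$ with $0$ in (H2) and \eqref{K}, bound $A(0)$ by (H4), and use
\eqref{lin} with $\eta=1$. This gives
\[
Q\le-\gamma\|u\|^2-2\lambda'\|u\|^r+C(1+\|u\|_V)
\le-2\kappa_1\|u\|^2+C(1+\|u\|_V).
\]
On the other hand, (H3) gives $Q\le C(1+\|u\|^2)-2c_2N(u)$. Take the convex
combination of these two bounds in which the explicit terms $\|u\|^2$
cancel. It reads $Q\le C(1+\|u\|_V)-3cN(u)$ for some $c>0$. Since
$\alpha_i>1$, Young's inequality yields $Q\le C-2cN(u)$.

By (H4), \eqref{K} and Young's inequality again,
$2|\langle A(u)+F(t,u),w\rangle|\le cN(u)+CN(w)$ for $w\in V$. As $N\ge1$,
we obtain
\[
2\langle A(u)+F(t,u),u-w\rangle+\|G(t,u)\|^2\le CN(w)-cN(u).
\]
Now apply \eqref{ito} to $X-v$ and take expectations.
\end{proof}

\begin{lemma}\label{two}
Let $X$ and $\tilde X$ solve \eqref{eq} on $[s,\infty)$ with coefficients
$\F\in\K$ and $\tilde\F\in\K$, respectively. Put
\[
D:=\tilde X-X,\qquad f(t):=(\tilde F-F)(t,X(t)),\qquad
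g(t):=(\tilde G-G)(t,X(t)).
\]
Let $\eta>0$, $\kappa:=\kappa_\eta$ and $K:=1+L_G^2/\kappa$. Then for
$t\ge s$,
\begin{equation}\label{pert}
\begin{aligned}
E\|D(t)\|^2\le\eta&+\e^{-\kappa(t-s)}E\|D(s)\|^2\\
&+\int_s^t\e^{-\kappa(t-\sigma)}
E\big[2\langle f(\sigma),D(\sigma)\rangle+K\|g(\sigma)\|^2\big]\d\sigma .
\end{aligned}
\end{equation}
In particular, if $\tilde\F=\F$, then
\begin{equation}\label{contr}
E\|D(t)\|^2\le\eta+\e^{-\kappa_\eta(t-s)}E\|D(s)\|^2
\qquad\text{for every }\eta>0,
\end{equation}
and hence $E\|D(t)\|^2\le E\|D(s)\|^2$.
\end{lemma}

\begin{proof}
The drift of $D$ is $A(\tilde X)-A(X)+\tilde F(t,\tilde X)-\tilde F(t,X)+f$.
The squared norm of its diffusion coefficient is at most
\[
(L_G\|D\|+\|g\|)^2\le(L_G^2+\kappa)\|D\|^2+K\|g\|^2 .
\]
By (H2), \eqref{K} and \eqref{lin}, the $\d t$-term of $\d\|D\|^2$ is
therefore at most
\begin{multline*}
-\gamma\|D\|^2-2\lambda'\|D\|^r+\kappa\|D\|^2+2\langle f,D\rangle+K\|g\|^2\\
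\le-\kappa(\|D\|^2-\eta)+2\langle f,D\rangle+K\|g\|^2 .
\end{multline*}
Take expectations, multiply by $\e^{\kappa t}$ and integrate.
\end{proof}

\begin{theorem}\label{bdd}
For each $\F\in\K$, equation \eqref{eq} has a unique $L^2$-bounded solution
$X_\F$. It has the following properties.
\begin{enumerate}
\item[(i)] $X_\F\in C_b(\R,L^2(\Omega,\P;H))$ and
$\sup_tE\|X_\F(t)\|^2\le C$.
\item[(ii)] For all $\eta>0$, $t\ge s$ and initial values $\zeta$,
\[
E\|Y_\F(t,s,\zeta)-X_\F(t)\|^2
\le\eta+C\e^{-\kappa_\eta(t-s)}(1+E\|\zeta\|^2).
\]
\item[(iii)] For all $a<b$ and $h\ge0$,
\[
\int_a^bE\|X_\F(t+h)-X_\F(t)\|^2\d t\le C(1+b-a)h .
\]
\item[(iv)] For $\tilde\F\in\K$ and $\tau\in\R$, the pairs
$(X_\F,X_{\tilde\F})(\cdot+\tau)$ and $(X_{\F^\tau},X_{\tilde\F^\tau})$ have
the same law.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness follows from \eqref{contr} by letting $s\to-\infty$ and then
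$\eta\to0$. For existence, put $Y_n:=Y_\F(\cdot,-n,0)$. Lemma \ref{one} with
$v=0$ gives $\frac{\d}{\d t}E\|Y_n\|^2\le C-cE\|Y_n\|^2$, so
$E\|Y_n(t)\|^2$ is bounded uniformly in $n$ and $t$. By \eqref{contr},
\[
E\|Y_m(t)-Y_n(t)\|^2\le\eta+C\e^{-\kappa_\eta(t+n)}\qquad(m\ge n\ge-t).
\]
Thus $Y_n(t)$ converges in $L^2$ to an $\mathcal F_t$-measurable $\xi(t)$
with $E\|\xi(t)\|^2\le C$. By the last assertion of Lemma \ref{two}, we may
pass to the limit in $Y_n(t)=Y_\F(t,s,Y_n(s))$. This gives
$\xi(t)=Y_\F(t,s,\xi(s))$ almost surely whenever $s\le t$. The continuous
processes $Y_\F(\cdot,-k,\xi(-k))$, $k\ge1$, therefore agree on their common
domains, and together they define an $L^2$-bounded solution $X_\F$.

(i) Only the continuity in $L^2$ remains, and it follows from the continuity
of paths and \eqref{sup}.

(ii) Combine \eqref{contr} and (i).

(iii) Lemma \ref{one} with $v=0$, together with (i), gives
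$\int_a^bEN(X_\F(t))\d t\le C(1+b-a)$. For almost every $t$ we may therefore
use the same lemma on $[t,\infty)$ with $v=X_\F(t)$. It gives
\[
E\|X_\F(t+h)-X_\F(t)\|^2\le Ch\,EN(X_\F(t)).
\]
Integrate this over $t\in[a,b]$.

(iv) The process $Y_\F(\cdot+\tau,s+\tau,0)$ solves the same Cauchy problem
as $Y_{\F^\tau}(\cdot,s,0)$, with $W$ replaced by the Wiener process
$W(\cdot+\tau)-W(\tau)$. The same holds for $\tilde\F$. Since solutions are
strong, the two resulting pairs have the same law. Letting $s\to-\infty$ and
using (ii), we see that the pairs in (iv) have the same finite-dimensional
distributions.
\end{proof}

We turn to the dependence of $X_\F$ on $\F$.

\begin{definition}
A sequence $\F_n=(F_n,G_n)$ {\em converges integrally} to $\F=(F,G)$ if, for
all $x\in H$ and $a<b$,
\[
\Big\|\int_a^b(F_n-F)(t,x)\d t\Big\|\to0
\qquad\text{and}\qquad
\int_a^b\|(G_n-G)(t,x)\|^2\d t\to0 .
\]
\end{definition}

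Uniform convergence on bounded sets clearly implies integral convergence.

\begin{theorem}\label{cont}
Let $\F_n,\F\in\K$. If $\F_n$ converges integrally to $\F$, then
\[
\lim_{n\to\infty}E\sup_{a\le t\le b}\|X_{\F_n}(t)-X_\F(t)\|^2=0
\qquad\text{for all }a<b.
\]
\end{theorem}

\begin{proof}
Write $X:=X_\F$, $D_n:=X_{\F_n}-X$, $f_n(t):=(F_n-F)(t,X(t))$ and
$g_n(t):=(G_n-G)(t,X(t))$. By Theorem \ref{bdd}(i) and \eqref{K}, these
processes are bounded in $L^2(\Omega)$ uniformly in $n$ and $t$. In Steps 1
and 3 the constants may depend on $b-a$.

{\em Step 1. For all $a<b$,}
\begin{equation}\label{key}
\int_a^bE\langle f_n(t),D_n(t)\rangle\d t\to0
\qquad\text{and}\qquad
\int_a^bE\|g_n(t)\|^2\d t\to0 .
\end{equation}
For $z=(x,y)\in H\times H$, let $R_n(t,z)$ denote either
$\langle(F_n-F)(t,x),y\rangle$ or $\|(G_n-G)(t,x)\|^2$. With $Z_n:=(X,D_n)$,
we must show that
\[
I_n:=\int_a^bE\,R_n(t,Z_n(t))\d t\to0 .
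\]
In both cases \eqref{K} gives $|R_n(t,z)|\le C(1+\|z\|^2)$ and
\begin{equation}\label{Rlip}
|R_n(t,z)-R_n(t,z')|\le C(1+\|z\|+\|z'\|)\|z-z'\|.
\end{equation}
Hence, for $0\le h\le1$ and uniformly in $n$,
\begin{align*}
I_n&=\int_a^bE\,R_n(t+h,Z_n(t+h))\d t+O(h)\\
&=\int_a^bE\,R_n(t+h,Z_n(t))\d t+O(\sqrt h).
\end{align*}
The first equality holds because $t\mapsto E\,R_n(t,Z_n(t))$ is uniformly
bounded. The second follows from \eqref{Rlip}, the Cauchy--Schwarz
inequality and Theorem \ref{bdd}(iii), applied to $\F$ and to $\F_n$.
Averaging over $h\in[0,\delta]$, where $0<\delta\le1$, we get
\begin{equation}\label{stek}
|I_n|\le C\sqrt\delta+\frac1\delta\int_a^b
E\Big|\int_t^{t+\delta}R_n(\sigma,Z_n(t))\d\sigma\Big|\d t .
\end{equation}

Fix $\delta$. The inner integral in \eqref{stek} equals
\[
\Big\langle\int_t^{t+\delta}(F_n-F)(\sigma,X(t))\d\sigma,\,D_n(t)\Big\rangle
\qquad\text{or}\qquad
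\int_t^{t+\delta}\|(G_n-G)(\sigma,X(t))\|^2\d\sigma .
\]
The point $X(t)$ depends on neither $\sigma$ nor $n$. By hypothesis, both
integrals in $\sigma$ therefore tend to zero at every point of
$[a,b]\times\Omega$. They are dominated by $C(1+\|X(t)\|)$ and
$C(1+\|X(t)\|^2)$, so they tend to zero in $L^2([a,b]\times\Omega;H)$ and
$L^1([a,b]\times\Omega)$, respectively. Since $D_n$ is bounded in $L^2$, the
last term of \eqref{stek} tends to zero in both cases. Thus
$\limsup_n|I_n|\le C\sqrt\delta$, and letting $\delta\to0$ proves
\eqref{key}.

{\em Step 2. For each $t$, $E\|D_n(t)\|^2\to0$.}
Fix $\eta>0$ and let $s\to-\infty$ in \eqref{pert}:
\[
E\|D_n(t)\|^2\le\eta+\int_{-\infty}^t\e^{-\kappa(t-\sigma)}q_n(\sigma)\d\sigma,
\qquad q_n:=E\big[2\langle f_n,D_n\rangle+K\|g_n\|^2\big].
\]
The functions $q_n$ are uniformly bounded, and by \eqref{key} their
integrals over any bounded interval tend to zero. Step functions are dense
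in $L^1(\R)$, so $\int\psi q_n\to0$ for every $\psi\in L^1(\R)$. Hence
$\limsup_nE\|D_n(t)\|^2\le\eta$, and $\eta$ is arbitrary.

{\em Step 3. The supremum.}
Let $S_n:=\sup_{[a,b]}\|D_n\|^2$, which is integrable by \eqref{sup}. The
diffusion coefficient $B_n$ of $D_n$ satisfies
$\|B_n\|\le L_G\|D_n\|+\|g_n\|$. In \eqref{ito} for $D_n$, drop the
nonpositive contribution of $A$, and note that $F_n(t,X_{\F_n})-F(t,X)$ is
uniformly bounded in $L^2(\Omega)$. The Burkholder--Davis--Gundy inequality
then gives
\[
ES_n\le E\|D_n(a)\|^2
+\int_a^b\Big(C\big(E\|D_n\|^2\big)^{1/2}+E\|B_n\|^2\Big)\d t
+CE\Big(S_n\int_a^b\|B_n\|^2\d t\Big)^{1/2}.
\]
The last term is at most $\frac12ES_n+C\int_a^bE\|B_n\|^2\d t$. Move
$\frac12ES_n$ to the left. What remains on the right tends to zero by
Step 2, bounded convergence and the second limit in \eqref{key}.
\end{proof}

\begin{definition}[{\cite{CL}}]
An $L^2$-bounded solution $X$ of \eqref{eq} is {\em strongly compatible in
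distribution} if, for every $\{t_n\}\in\mathfrak M_\F$, the processes
$X(\cdot+t_n)$ converge in distribution uniformly on compact intervals.
\end{definition}

This is the property through which Shcherbakov's method \cite{Sh} transfers
periodicity, almost periodicity and the other types of recurrence from the
coefficients to the solution.

\begin{theorem}\label{comp}
For every $\F\in\K$, the solution $X_\F$ is strongly compatible in
distribution.
\end{theorem}

\begin{proof}
Suppose that $\F^{t_n}\to\tilde\F$. Then $\tilde\F\in\K$, and
Theorem \ref{cont} gives
$E\sup_{[a,b]}\|X_{\F^{t_n}}-X_{\tilde\F}\|^2\to0$ for all $a<b$. By
Theorem \ref{bdd}(iv), $X_\F(\cdot+t_n)$ has the law of $X_{\F^{t_n}}$.
Remark \ref{law} now gives the required convergence, for the laws of the
paths as well as for the marginals.
\end{proof}

\section{The second Bogolyubov theorem}

Fix $\F=(F,G)\in\K$. We assume that there are maps $\bar F:H\to H$ and
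$\bar G:H\to L_2(U,H)$, and a function $\omega$ with
$\lim_{T\to\infty}\omega(T,x)=0$ for each $x\in H$, such that for all
$t\in\R$, $T>0$ and $x\in H$:
\begin{enumerate}
\item[\textbf{(G1)}]
$\displaystyle\frac1T\Big\|\int_t^{t+T}\big(F(s,x)-\bar F(x)\big)\d s\Big\|
\le\omega(T,x)$;
\smallskip
\item[\textbf{(G2)}]
$\displaystyle\frac1T\int_t^{t+T}\|G(s,x)-\bar G(x)\|^2\d s\le\omega(T,x)$.
\end{enumerate}
In \cite{CL} the right sides are $\omega_1(T)(1+\|x\|)$ and
$\omega_2(T)(1+\|x\|^2)$ with $\omega_i(T)\to0$. That case is covered by
taking their sum for $\omega$. Equations \eqref{orig} and \eqref{aver} are
\eqref{eq} with the coefficients $\F_\eps$ and $\bar\F:=(\bar F,\bar G)$.

\begin{lemma}\label{mean}
The pair $\bar\F$ belongs to $\K$. If $\eps_n\to0$ and $\F_n\in\Hull(\F)$,
then $(\F_n)_{\eps_n}$ converges integrally to $\bar\F$.
\end{lemma}

\begin{proof}
By (G1), (G2) and the Cauchy--Schwarz inequality,
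$\bar\F(x)=\lim_{T\to\infty}\frac1T\int_0^T\F(t,x)\d t$. The inequalities
\eqref{K} are preserved by averages and by pointwise limits, so
$\bar\F\in\K$.

Conditions (G1) and (G2) are preserved by translations and by uniform limits
on bounded sets. Hence they hold for each $\F_n$, with the same $\bar\F$ and
$\omega$. A change of variables gives
\[
\Big\|\int_a^b\big(F_n(t/\eps_n,x)-\bar F(x)\big)\d t\Big\|
\le(b-a)\,\omega\Big(\frac{b-a}{\eps_n},x\Big)\to0,
\]
and the same bound for $\int_a^b\|G_n(t/\eps_n,x)-\bar G(x)\|^2\d t$.
\end{proof}

\begin{theorem}\label{second}
Assume {\rm(H1)--(H4)} and {\rm(D)}, and let $\F\in\K$ satisfy
{\rm(G1)--(G2)}.
\begin{enumerate}
\item[(i)] For each $0<\eps\le1$, equation \eqref{orig} has a unique
solution $X_\eps\in C_b(\R,L^2(\Omega,\P;H))$, and $X_\eps$ is strongly
compatible in distribution.
\item[(ii)] Equation \eqref{aver} has a unique stationary solution $\bar X$,
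and
\[
\lim_{\eps\to0}d_{BL}(\L(X_\eps),\L(\bar X))=0\qquad\text{in }Pr(C(\R,H)).
\]
\item[(iii)] More strongly, for every $T>0$,
\begin{equation}\label{unif}
\lim_{\eps\to0}\ \sup_{\tilde\F\in\Hull(\F)}\ \sup_{s\in\R}\
E\sup_{s\le t\le s+T}\|X_{\tilde\F_\eps}(t)-\bar X(t)\|^2=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\F_\eps\in\K$, Theorems \ref{bdd} and \ref{comp} give (i), with
$X_\eps=X_{\F_\eps}$.

Put $\bar X:=X_{\bar\F}$. It is stationary by Theorem \ref{bdd}(iv), because
$\bar\F^\tau=\bar\F$. The second moment of any stationary solution is
constant and locally integrable. Such a solution is therefore $L^2$-bounded
and equals $\bar X$.

By Lemma \ref{mean} and Theorem \ref{cont},
\[
E\sup_{0\le t\le T}\|X_{(\F_n)_{\eps_n}}(t)-\bar X(t)\|^2\to0
\]
for all sequences $\eps_n\to0$ and $\F_n\in\Hull(\F)$. This is \eqref{unif}
with $s$ fixed at $0$. By Theorem \ref{bdd}(iv), the expectation in
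\eqref{unif} is unchanged when $(\tilde\F,s)$ is replaced by
$(\tilde\F^{s/\eps},0)$. As the hull is translation invariant, (iii)
follows. Taking $\tilde\F=\F$ and using Remark \ref{law}, we obtain the
limit in (ii).
\end{proof}

\section{Global averaging principle in weak sense}

Let $Pr_2(H)$ be the set of probability measures on $H$ with finite second
moment, equipped with $d_{BL}$. A subset is called {\em bounded} if it lies
in one of the sets
\[
B_R:=\Big\{\mu\in Pr_2(H):\int_H\|x\|^2\mu(\d x)\le R^2\Big\}.
\]
We write
${\rm dist}(B,B'):=\sup_{\mu\in B}\inf_{\nu\in B'}d_{BL}(\mu,\nu)$, and
$\mathcal O_\rho(B)$ for the open $\rho$-neighborhood of $B$. For $\F\in\K$,
$t\ge0$ and $\mu\in Pr_2(H)$, set
\[
P^*(t,\F,\mu):=\int_H\L(Y_\F(t,0,x))\,\mu(\d x).
\]
The integrand is continuous in $x$ by Lemma \ref{two}, and
$P^*(t,\F,\mu)\in Pr_2(H)$ by Theorem \ref{bdd}. This is the cocycle
considered in \cite{CL}. The cocycle identity, which expresses the Markov
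property, will not be needed.

\begin{definition}[{\cite{CV}}]
Let $\Sigma\subset\K$. A set $\mathcal A\subset Pr_2(H)$ is {\em uniformly
attracting} over $\Sigma$ if
\[
\lim_{t\to\infty}\sup_{\F\in\Sigma}{\rm dist}\big(P^*(t,\F,B_R),\mathcal A\big)=0
\qquad\text{for every }R>0.
\]
It is the {\em uniform attractor} over $\Sigma$ if, in addition, it is
compact and lies in every closed uniformly attracting set.
\end{definition}

\begin{prop}\label{attr}
Let $\Sigma\subset\K$ be nonempty, compact and translation invariant. Then
\[
\mathcal A_\Sigma:=\{\L(X_\F(0)):\F\in\Sigma\}
\]
is the uniform attractor over $\Sigma$.
\end{prop}

\begin{proof}
By Theorem \ref{cont}, $\mathcal A_\Sigma$ is a continuous image of
$\Sigma$, so it is compact. Theorem \ref{bdd}(iv) gives
$\L(X_{\F^t}(0))=\L(X_\F(t))$. Thus, for $\mu\in B_R$ and $\eta>0$,
\eqref{bl} and Theorem \ref{bdd}(ii) yield
\begin{equation}\label{att}
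\begin{aligned}
d_{BL}\big(P^*(t,\F,\mu),\L(X_{\F^t}(0))\big)
&\le\int_HE\|Y_\F(t,0,x)-X_\F(t)\|\,\mu(\d x)\\
&\le\big(\eta+C\e^{-\kappa_\eta t}(1+R^2)\big)^{1/2}.
\end{aligned}
\end{equation}
Hence $\mathcal A_\Sigma$ is uniformly attracting. Next let $\F\in\Sigma$,
and apply \eqref{att} to $\F^{-t}\in\Sigma$ and the Dirac mass $\delta_0$.
It shows that $P^*(t,\F^{-t},\delta_0)\to\L(X_\F(0))$ as $t\to\infty$. So
$\L(X_\F(0))$ belongs to every closed uniformly attracting set.
\end{proof}

The cocycles associated with \eqref{orig} and \eqref{aver} are
\[
P^*_\eps(t,\tilde\F,\mu):=P^*(t,\tilde\F_\eps,\mu)\quad
(\tilde\F\in\Hull(\F)),\qquad
\bar P^*(t,\mu):=P^*(t,\bar\F,\mu).
\]

\begin{theorem}\label{global}
Under the assumptions of Theorem \ref{second}, suppose that $\Hull(\F)$ is
compact.
\begin{enumerate}
\item[(i)] For each $0<\eps\le1$, $P_\eps^*$ has a uniform attractor
$\mathcal A^\eps$.
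\item[(ii)] The uniform attractor of $\bar P^*$ is the singleton
$\bar{\mathcal A}=\{\L(\bar X(0))\}$.
\item[(iii)] We have
$\lim_{\eps\to0}{\rm dist}(\mathcal A^\eps,\bar{\mathcal A})=0$. Moreover,
for all $R,\rho>0$ there are $\eps_0=\eps_0(\rho)>0$ and $T=T(R,\rho)$ such
that
\[
P_\eps^*(t,\tilde\F,B_R)\subset\mathcal O_\rho(\bar{\mathcal A})
\qquad\text{for all }\eps\le\eps_0,\ t\ge T,\ \tilde\F\in\Hull(\F).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{attr}, applied with
$\Sigma=\{\tilde\F_\eps:\tilde\F\in\Hull(\F)\}$ and with
$\Sigma=\{\bar\F\}$, gives (i) and (ii). By \eqref{bl} and \eqref{unif},
\[
{\rm dist}(\mathcal A^\eps,\bar{\mathcal A})
\le\sup_{\tilde\F\in\Hull(\F)}E\|X_{\tilde\F_\eps}(0)-\bar X(0)\|\to0 .
\]
Choose $\eps_0$ so that this distance is less than $\rho/2$ for
$\eps\le\eps_0$. Take $\eta=\rho^2/8$, and choose $T$ with
$C\e^{-\kappa_\eta T}(1+R^2)\le\eta$. For $t\ge T$ and $\mu\in B_R$,
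\eqref{att} places $P^*_\eps(t,\tilde\F,\mu)$ within $\rho/2$ of a point of
$\mathcal A^\eps$. The triangle inequality finishes the proof.
\end{proof}

\section{Applications}

We revisit the two types of equations treated in \cite[Section 6]{CL}, to
show what is gained by dropping the compactly embedded space. Let
$\Lambda\subset\R^n$ be bounded and open, and let $\lambda_*$ be the first
Dirichlet eigenvalue of $-\Delta$ on $\Lambda$. In both examples
\[
F(t,u)=\phi(t)u+g(t),\qquad G(t,u)=B(u),
\]
where $\phi:\R\to\R$ and $g:\R\to H$ are Bohr almost periodic and
$B:H\to L_2(U,H)$ has Lipschitz constant $L_G$. Almost periodic functions
are bounded, have uniform means, and have relatively compact families of
translates in the uniform norm. Hence \eqref{K} holds with any
$\lambda_F\ge\sup\phi$, conditions (G1)--(G2) hold, and $\Hull(\F)$ is
compact.

\subsection{Stochastic reaction diffusion equations}

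For $a>0$ and $p\ge2$, consider
\[
\d u=\big(\Delta u-a|u|^{p-2}u+\phi(t/\eps)u+g(t/\eps)\big)\d t+B(u)\d W(t).
\]
Take $H=L^2(\Lambda)$, $V_1=H^1_0(\Lambda)$, $V_2=L^p(\Lambda)$,
$A_1=\Delta$ and $A_2(u)=-a|u|^{p-2}u$. Conditions (H1), (H3) and (H4) hold
with $\alpha_1=2$ and $\alpha_2=p$, and (H2) holds with
$\lambda=\lambda_*$. If $p>2$, the scalar inequality
\begin{equation}\label{p}
(|x|^{p-2}x-|y|^{p-2}y)(x-y)\ge2^{2-p}|x-y|^p
\end{equation}
and the embedding $L^p(\Lambda)\subset H$ allow us to take $r=p$ and
$\lambda'>0$. So Theorems \ref{second} and \ref{global} apply if
$2\sup\phi+L_G^2<2\lambda_*$, and also in the case of equality when $p>2$.
Neither $g$ nor $B$ needs any spatial regularity beyond $L^2(\Lambda)$,
whereas the example in \cite{CL} has $g$ with values in $H^1_0(\Lambda)$ and
linear noise.

\subsection{Stochastic porous media equations}

For $p>2$ and a constant $B\in L_2(U,H)$, consider
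\[
\d u=\big(\Delta(|u|^{p-2}u)+\phi(t/\eps)u+g(t/\eps)\big)\d t+B\,\d W(t).
\]
Take $H=H^{-1}(\Lambda)$, $V_1=V_2=L^p(\Lambda)$, $A_2=0$ and
$\langle A_1(u),v\rangle=-\int_\Lambda|u|^{p-2}uv\,\d x$. Conditions (H1),
(H3) and (H4) hold with $\alpha_1=\alpha_2=p$. By \eqref{p} and the
embedding $L^p(\Lambda)\subset H$, condition (H2) holds with $\lambda=0$,
$r=p$ and some $\lambda'>0$. If $\phi\le0$, we may take $\lambda_F=L_G=0$,
and then (D) holds with $\gamma=0$. Theorems \ref{second} and \ref{global}
therefore apply for every almost periodic $\phi\le0$, whereas the example in
\cite{CL} assumes $\sup\phi<0$.

\end{document}
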